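\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\SIR}{\mathtt{SIR}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FC}{\mathrm{FC}}
\allowdisplaybreaks

\begin{document}
\title{The SIR Distribution of Maximum Ratio Combining under Correlated Interference, Uniformly in the Number of Antennas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tanbourgi, Dhillon, Andrews and Jondral found the distribution of the signal-to-interference ratio ($\SIR$) of two-antenna maximum ratio combining in a Poisson field of interferers, and left open how it scales with the number $N$ of antennas. We characterize this distribution uniformly in $N$. For density $\lambda$, link distance $d$, threshold $T$ and path loss exponent $\alpha$, let $y=\pi\lambda d^2(T/N)^{2/\alpha}$. We obtain the exact asymptotics of the outage probability as $y\to0$, the exact exponent of the success probability as $y\to\infty$, and the limit law as $N\to\infty$, each uniformly in the other parameter. For large arrays and small $y$, the outage probability is asymptotic to $y(\log\min\{N,y^{-\alpha/2}\})^{-2/\alpha}$. We also give a formula that reaches any prescribed relative accuracy with a number of integrals independent of $N$ and $y$. The low-outage law extends to a wide class of stationary point processes and fading laws. As applications, we determine the critical density for all $N$ and all outage targets, and show that the conjectured full-correlation bound can fail at any outage level. It becomes true once the density is multiplied by $1/\Gamma(1+2/\alpha)$, and no smaller factor suffices.
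\end{abstract}

\section{Introduction}
A maximum ratio combining (MRC) receiver weights each antenna by the quality of its signal, so that the $\SIR$s of the branches add up \cite{brennan}. In a network these $\SIR$s are dependent, because all antennas hear the same interferers. The interference powers still differ, because each interferer fades separately at each antenna. The first effect limits diversity, while the second lets the combiner favor antennas at which a strong interferer is faded. This paper determines the balance between the two for arrays of every size.

\subsection{Related Work and Motivation}
The loss of diversity caused by common interferers was quantified for selection combining in \cite{haenggi}. For MRC, the main theorem of \cite{source} gives the exact $\SIR$ distribution for $N=2$ under Rayleigh fading. It was extended to Nakagami fading and noise in \cite{nakagami} and to heterogeneous cellular networks in \cite{hetnet}, again for two receive branches. For larger $N$, the bounds of \cite{source} drift apart as $N$ grows. The formula of \cite{ghosh} covers every $N$, but it belongs to a fitted mixture model, contains up to $N$ nested integrals, and is validated by simulation. The full-correlation (FC) model, in which all branches see the same interference power, is tractable and gives a critical density of order $N^{2/\alpha}$ \cite{hunter}. It was conjectured in \cite{source} that this model bounds the outage probability from above for every $N$, at least in the practical range.

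For one antenna, the nearest interferer is known to determine the low-outage behavior \cite{mordachev}, even for general stationary point processes \cite{guo}. The order of the upper tail in Poisson networks is also given in \cite{guo}. We build on the dominant-interferer idea of these works and, for the upper tail, on the classical separation of large and small summands \cite{nagaev}. An analysis at fixed $N$ does not settle the scaling question, however: we show that the limits of small outage and of many antennas do not commute.

\subsection{Contributions and Outcomes}
{\em Distribution of the $\SIR$, uniformly in $N$.} Theorem~\ref{thm:main} describes both tails and the bulk, with no relation imposed between $N$, $T$ and $\lambda$. Theorem~\ref{thm:exact} gives the distribution at all parameter values as a limit of integrals in which $N$ is only a parameter. The convergence is uniform in relative error. Theorem~\ref{thm:general} removes the Poisson and Rayleigh assumptions from the low-outage law.

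{\em Comparison with the FC model.} Proposition~\ref{prop:bounds} tightens both bounds of \cite{source}. Theorem~\ref{thm:fc} proves the FC conjecture below an outage level that depends only on $\alpha$, shows that no level works for all $\alpha$, and finds the optimal correction.

{\em Applications.} Section~\ref{sec:app} determines the critical density up to constants for all $N$ and all outage targets, with the exact constant for small outage or large arrays.

\section{System Model}
We use the model of \cite{source}. An $N$-antenna receiver at the origin $o$ listens to a transmitter at distance $d$. The interferers $x_1,x_2,\ldots$, numbered by increasing distance, form a stationary Poisson point process (PPP) $\Phi\subset\mathbb R^2$ of density $\lambda$. The path loss exponent is $\alpha>2$, and $\delta\triangleq2/\alpha$. The desired gains $g_n$ and the interfering gains $h_{n,i}$ are independent unit-mean exponentials, independent of $\Phi$. Noise is neglected. With $a_i\triangleq Td^\alpha\|x_i\|^{-\alpha}$, the post-combiner $\SIR$ is given by
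\begin{equation}\label{eq:sir}
S\triangleq\frac{\SIR}{T}=\sum_{n=1}^N X_n,\qquad X_n\triangleq\frac{g_n}{I_n},\qquad I_n\triangleq\sum_i a_ih_{n,i}.
\end{equation}
Outage is the event $S\le1$. We write $G=\sum_ng_n$, $\bar G=G/N$, $D_n=g_n/G$, $\sigma=\sum_ia_i$, and
\begin{equation}
y\triangleq\pi\lambda d^2(T/N)^\delta,\qquad \theta\triangleq\Gamma(1-\delta)N^\delta y .
\end{equation}
The points $t_i=\pi\lambda\|x_i\|^2$ form a unit-rate PPP on $(0,\infty)$, and $a_i=N(y/t_i)^{1/\delta}$. Hence the outage probability is
\begin{equation}
F_N(y)\triangleq\P(\SIR\le T)=\P(W_N^\delta\le y),\qquad W_N\triangleq\frac1N\sum_{n=1}^N\frac{g_n}{\sum_it_i^{-1/\delta}h_{n,i}} .
\end{equation}

We use two standard facts. For independent and identically distributed (i.i.d.) marks $m_i\ge0$, independent of $\Phi$, the generating functional of the PPP gives \cite{book}
\begin{equation}\label{eq:pgfl}
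\E\, e^{-\sum_ia_im_i}=e^{-\theta\,\E[m_1^\delta]}.
\end{equation}
Thus $\sigma$ is positive stable, and Kanter's representation \cite{kanter} states that
\begin{equation}\label{eq:kanter}
\sigma^{-\frac{\delta}{1-\delta}}\overset{d}{=}\theta^{-\frac1{1-\delta}}\frac{\xi}{\Lambda(U)},\qquad
\Lambda(u)=\Big(\frac{\sin\delta u}{\sin u}\Big)^{\frac1{1-\delta}}\frac{\sin(1-\delta)u}{\sin\delta u},
\end{equation}
where $\xi$ is unit exponential and $U$ is an independent uniform variable on $(0,\pi)$.

{\em Notation:} $g$ and $h$ are generic gains, $\gamma_s$ is a Gamma variable of shape $s$ and unit scale, and $E_1$ is the exponential integral. We write $\sim$ if a ratio tends to one, and $\asymp$ if it lies between positive constants depending only on $\alpha$. The positive constants $c,C$ may change from line to line and never depend on $N$ or $T$.

\section{Characterization of the $\SIR$}
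\subsection{Distribution of the $\SIR$, Uniformly in $N$}
Let $\mathcal L(s)\triangleq\E\,e^{-sg/h}=1-se^sE_1(s)$. The two tails are described by
\begin{align}
b_n&\triangleq\E\Big[\Big(\frac1n\sum_{l=1}^n\frac{g_l}{h_{l,1}}\Big)^{-\delta}\Big]=\frac{n^\delta}{\Gamma(\delta)}\int_0^\infty s^{\delta-1}\mathcal L(s)^n\,\mathrm ds,\label{eq:b}\\
R(\beta)&\triangleq\inf_{0\le u\le1}\ \sup_{0\le z<1}\big\{\varphi(u,z)+\beta\log(1-z)\big\},\qquad \varphi(u,z)\triangleq\int_0^\infty\big(us+(1-u)z\big)^\delta e^{-s}\,\mathrm ds.\label{eq:R}
\end{align}

\begin{theorem}\label{thm:main}
Fix $\alpha>2$.

(i) As $y\to0$, uniformly in $N\ge1$,
\begin{equation}\label{eq:low}
\P(\SIR\le T)\sim y\,b_{N_y},\qquad N_y\triangleq\min\{N,\lceil y^{-1/\delta}\rceil\}.
\end{equation}
Moreover, $b_n\sim(\log n)^{-\delta}$ as $n\to\infty$.

(ii) As $N\to\infty$, uniformly in $y>0$, $F_N(y)$ converges to the continuous and strictly increasing function
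\begin{equation}
F_\infty(y)\triangleq\P(W_\infty^\delta\le y),\qquad W_\infty\triangleq\int_0^\infty\prod_i\big(1+st_i^{-1/\delta}\big)^{-1}\mathrm ds .
\end{equation}

(iii) As $y\to\infty$, uniformly in $N\ge1$,
\begin{equation}\label{eq:high}
-\log\P(\SIR>T)\sim\theta R(N/\theta)\asymp\min\{N^\delta y,\ y^{1/(1-\delta)}\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{ap:main}.\end{IEEEproof}

\begin{remark}[Interpretation]
At low outage there is one very close interferer. The combiner exploits its deep fades and gains a factor $\log N$ in $\SIR$. This gain stops growing at $N\approx y^{-1/\delta}$, where the fades reach the level of the other interferers. In \eqref{eq:R}, $u$ is the share of the threshold supplied by a single exceptional branch.
\end{remark}

\begin{corollary}
We have $F_\infty(y)\sim y\,(\delta^{-1}\log(1/y))^{-\delta}$ as $y\to0$. As $N\to\infty$, uniformly over all $y>0$,
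\[
F_N(y)\sim\max\big\{F_\infty(y),\ 1-e^{-y(\log N)^{-\delta}}\big\}.
\]
\end{corollary}
\begin{IEEEproof}
Letting $N\to\infty$ in (i) gives the first claim. With it, (i) gives the second claim to any desired accuracy on a small enough interval $(0,y_0]$. On $[y_0,\infty)$ both sides converge uniformly to $F_\infty$, which is at least $F_\infty(y_0)>0$.
\end{IEEEproof}

Theorem~\ref{thm:main} covers every way in which $(N,y)$ can leave a compact set. It also controls a formula that is valid everywhere. For $K\ge2$ let
\begin{equation}\label{eq:FK}
F_N^{(K)}(y)\triangleq\frac2\pi\int_{0<t_1<\dots<t_K}\!\!e^{-t_K}\int_0^\infty\frac{\sin\omega}{\omega}\,\mathrm{Re}\bigg[\Big(\sum_{i=1}^K\mathcal L(\mathrm j\omega v_i)\prod_{l\ne i}\frac{v_l}{v_l-v_i}\Big)^{N}\bigg]\mathrm d\omega\,\mathrm dt,
\end{equation}
where $v_i=(t_i/y)^{1/\delta}/N$ and $\mathrm j^2=-1$.

\begin{theorem}\label{thm:exact}
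$F_N^{(K)}(y)$ increases to $F_N(y)$ as $K\to\infty$, and
\[
\lim_{K\to\infty}\ \sup_{N\ge1,\ y>0}\Big|1-F_N^{(K)}(y)/F_N(y)\Big|=0 .
\]
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{ap:exact}.\end{IEEEproof}

For a given $\alpha$ and a given relative accuracy, one fixed number of integrals therefore serves all array sizes and all outage levels, however small.

\subsection{Other Geometries and Fading Laws}
In this subsection $\Phi$ is any simple stationary point process of density $\lambda\in(0,\infty)$. Let $\lambda p(\rho)$ be the density of its points that have another point within distance $\rho$. The gains are independent of each other and of $\Phi$. The $g_n$ share one law and the $h_{n,i}$ another, both with unit mean and a bounded density. We assume that for some $c_0>0$ and $k\ge0$,
\begin{equation}\label{eq:fading}
\ell(v)\triangleq\E\Big[\frac1{h+v}\Big]\sim c_0\Big(\log\frac1v\Big)^k\qquad(v\to0).
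\end{equation}
Rayleigh fading has $c_0=k=1$, and Rician fading has $k=1$. Lognormal fading and Nakagami fading with $m>1$ have $k=0$. We define $b_n$ by the expectation in \eqref{eq:b}.

\begin{theorem}\label{thm:general}
Fix $\Phi$, $d$ and the fading laws, and suppose that
\begin{equation}\label{eq:geom}
p(\rho)=o\big((\log(1/\rho))^{-k\delta}\big)\qquad(\rho\to0).
\end{equation}
Then \eqref{eq:low} holds as $y\to0$, uniformly in $N$, and $b_n\sim(c_0\log^kn)^{-\delta}$. The same law holds if only the two nearest interferers are kept. For Rayleigh fading, the theorem becomes false if $o$ is replaced by $O$ in \eqref{eq:geom}.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{ap:general}.\end{IEEEproof}

Condition \eqref{eq:geom} is automatic if $k=0$. It also holds for every hard-core process and every process with a bounded pair correlation function. In contrast to the single-antenna case \cite{guo}, one interferer is not enough when $k>0$. The nearest one alone causes outage with probability at most $yb_N$, which vanishes as $N\to\infty$.

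\subsection{Bounds and the Full-Correlation Assumption}
We return to the PPP with Rayleigh fading. The FC outage probability $F_N^{\FC}(y)\triangleq\P(G/I_1\le1)$ is known in closed form \cite{hunter,source}. The bounds in \cite[Prop.~2]{source} replace the $N$ gains of each interferer by their minimum and maximum. The harmonic and arithmetic means can be used instead.

\begin{proposition}\label{prop:bounds}
For all $N$ and $y$, we have $F_N^{\FC}(A_Ny)\le F_N(y)\le F_N^{\FC}(B_Ny)$, where
\[
A_N=\frac{\E\big[(\frac1N\sum_n1/h_{n,1})^{-\delta}\big]}{\Gamma(1+\delta)},\qquad
B_N=\frac{\Gamma(N+\delta)}{N^\delta\Gamma(N)\Gamma(1+\delta)}\le\frac1{\Gamma(1+\delta)}<1.13 .
\]
\end{proposition}
\begin{IEEEproof}
The vector $D=(D_n)$ is independent of $G$, and $S=G/M_D(I)$ with $M_D(v)=(\sum_nD_n/v_n)^{-1}$. A weighted harmonic mean is concave and homogeneous, hence superadditive, and it is at most the arithmetic mean. Therefore
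\[
\sum_ia_iM_D(h_{\cdot,i})\le M_D(I)\le\sum_ia_i\sum_nD_nh_{n,i}.
\]
Given $D$, each outer sum has the form $\sum_ia_im_i$. By \eqref{eq:pgfl}, it has the law of $I_1$ with $y$ multiplied by $\E[m_1^\delta\mid D]/\Gamma(1+\delta)$. This factor is a symmetric function of $D$, convex for the left sum and concave for the right sum. At $D_n\equiv1/N$ it thus attains its minimum $A_N$ and its maximum $B_N$, respectively. Jensen's inequality gives $\Gamma(1+\delta)B_N\le1$.
\end{IEEEproof}

For $N=2$ and $\alpha=4$ the factors are $0.83$ and $1.06$, against $0.71$ and $1.29$ in \cite{source}. For $N=2$, it was observed there that $F_N\le F_N^{\FC}$ up to an outage level of about $0.9$, and the bound was conjectured for larger $N$.

\begin{theorem}\label{thm:fc}
(i) For each $\alpha>2$ there is $\epsilon_0>0$ such that $F_N(y)<F_N^{\FC}(y)$ whenever $N\ge2$ and $0<F_N(y)\le\epsilon_0$.

(ii) For each $\epsilon\in(0,1)$ there are $\alpha>2$, $N$ and $y$ with $F_N^{\FC}(y)<\epsilon<F_N(y)$.

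(iii) For each $\alpha>2$, the smallest $B$ such that $F_N(y)\le F_N^{\FC}(By)$ for all $N$ and $y$ is $1/\Gamma(1+\delta)$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{ap:fc}.\end{IEEEproof}

\section{Applications}\label{sec:app}
\subsection{Outage Probability Scaling with $\lambda$}
The spatial-contention diversity order $\lim_{\lambda\to0}\log\P(\SIR\le T)/\log\lambda$ was shown in \cite{source} to equal one for $N=2$. The same value was conjectured there for $N>2$. For fixed $N$, it can already be deduced from the bounds in that paper. Theorem~\ref{thm:main}(i) gives more: $\log F_N(y)/\log y\to1$ as $y\to0$, uniformly in $N$. Even an infinite array improves on linear decay in $y$ only by a factor of order $(\log(1/y))^{\delta}$.

\subsection{Critical Density}
The critical density $\lambda_\epsilon$ is the largest $\lambda$ with $\P(\SIR\le T)\le\epsilon$.

\begin{corollary}
For all $N\ge1$ and $\epsilon\in(0,1)$, with $\nu=-\log(1-\epsilon)$,
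\begin{equation}\label{eq:density}
d^2T^\delta\lambda_\epsilon\asymp\nu\Big[\Big(1+\frac N{1+\nu}\Big)\log\big(2+\min\{N,1/\nu\}\big)\Big]^\delta .
\end{equation}
Furthermore,
\begin{align}
\pi d^2T^\delta\lambda_\epsilon&\sim\epsilon N^\delta/b_{\min\{N,\lceil\epsilon^{-1/\delta}\rceil\}}&&\text{as $\epsilon\to0$, uniformly in $N$},\label{eq:d1}\\
\pi d^2T^\delta\lambda_\epsilon&\sim F_\infty^{-1}(\epsilon)N^\delta&&\text{as $N\to\infty$, for fixed $\epsilon$}.\label{eq:d2}
\end{align}
\end{corollary}
\begin{IEEEproof}
Write $\pi d^2T^\delta\lambda_\epsilon=N^\delta y_\epsilon$, so that $F_N(y_\epsilon)=\epsilon$. Theorem~\ref{thm:main}(ii) gives \eqref{eq:d2}. Parts (i) and (iii) bound both tails from above and below by positive functions of $y$ that tend to zero. Hence, uniformly in $N$, $y_\epsilon\to0$ as $\epsilon\to0$, $y_\epsilon\to\infty$ as $\epsilon\to1$, and $y_\epsilon$ is bounded away from $0$ and $\infty$ in between.

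As $\epsilon\to0$, \eqref{eq:low} implies $\log y_\epsilon\sim\log\epsilon$. We may then replace $y_\epsilon$ by $\epsilon$ in the index of $b$, which gives \eqref{eq:d1}. As $\epsilon\to1$, \eqref{eq:high} gives $N^\delta y_\epsilon\asymp\max\{\nu,N^\delta\nu^{1-\delta}\}$. The three ranges together yield \eqref{eq:density}.
\end{IEEEproof}

\begin{remark}[Scaling of $\lambda_\epsilon$ with $N$]
At $\alpha=4$, \eqref{eq:d2} proves the square-root law that was fitted to simulations in \cite{source}. For small $\epsilon$, the growth is faster, of order $(N\log N)^{2/\alpha}$, until $N$ reaches $\epsilon^{-\alpha/2}$.
\end{remark}

\section{Conclusion}
We characterized the $\SIR$ distribution of MRC under correlated interference uniformly in the number of antennas. Fading on the interfering links gives a logarithmic gain at low outage, and the remaining interferers cap this gain. The FC model misses the gain, but it overstates the critical density by less than $13\%$ at worst.

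Some questions remain. We have not estimated rates of convergence, and the upper tail is determined only on the logarithmic scale. We also do not know whether $F_N$ and $F_N^{\FC}$ cross exactly once for every $N\ge2$.

\appendices
\section{Proof of Theorem~\ref{thm:general}}\label{ap:general}
For $\eta\in[0,1]$ put $M=\min\{N,1/\eta\}$, $L=(1+\log M)^k$ and
\[
Z(\eta)=\frac1N\sum_n\frac{g_n}{h_{n,1}+\eta},\qquad Z'(\eta)=\frac1N\sum_n\frac{g_n}{h_{n,1}+\eta h_{n,2}} .
\]

\begin{lemma}\label{lem:Z}
(a) As $M\to\infty$, $Z/L$ and $Z'/L$ tend to $c_0$ in probability.
(b) $\P(Z\le uL)\le Cu$ for all $u>0$, $N$ and $\eta$.
(c) As $M\to\infty$, $\E Z^{-\delta}\sim(c_0L)^{-\delta}$. In particular, $b_n\sim(c_0\log^kn)^{-\delta}$.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:fading}, $\ell(v)\le C\log^k(e+1/v)$ for all $v>0$, and $\ell(v)\ge c\log^k(e+1/v)$ for $v\le2$. Let $h'=1$ for $Z$, and let $h'$ be an independent copy of $h$ for $Z'$. Put $t=s/(NL)$. The Laplace transform of $Z/L$ or $Z'/L$ at $s$ is $(1-\psi)^N$, where $\psi=\E[1-e^{-tg/(h+\eta h')}]$. Since $x/(1+x)\le1-e^{-x}\le x/(1+x/2)$,
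\begin{equation}\label{eq:psi}
\frac sL\,\E[g\,\ell(\eta h'+tg)]\le N\psi\le\frac sL\,\E[g\,\ell(\eta h'+tg/2)].
\end{equation}

(a) Fix $s>0$. We have $\min\{1,s\}/(ML)\le\eta+t\le(1+s)/M$, so $-\log(\eta+t)\sim\log M$. Both arguments of $\ell$ in \eqref{eq:psi} lie between $\min\{h',g/2\}(\eta+t)$ and $\max\{h',g\}(\eta+t)$. Thus $g\ell(\cdot)/L\to c_0g$, and it is dominated by $Cg(1+\log^+\frac1{h'}+\log^+\frac1g)^k$. This is integrable because the densities are bounded. Hence $N\psi\to c_0s$ and $(1-\psi)^N\to e^{-c_0s}$.

(b) Let $s\ge1$. If $t\le1$, then $\eta+t\le\min\{2,2s/M\}$. Restricting the left side of \eqref{eq:psi} to $g\le1$ gives
\[
N\psi\ge\frac{cs}L\log^k\Big(e+\frac M{2s}\Big)\ge\frac{cs}{(2+\log2s)^k},
\]
so $(1-\psi)^N\le C/s$. If $t>1$, then $1-\psi\le\E e^{-tg/(h+1)}\le\min\{c_1,C/t\}$ for some $c_1<1$. Again $(1-\psi)^N\le Cc_1^{N-1}NL/s\le C/s$. For $u\le1$, Markov's inequality for $e^{-sZ/L}$ with $s=1/u$ now gives the claim. For $u>1$ it is trivial.

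(c) By (b) and $\delta<1$, $(L/Z)^\delta$ is uniformly integrable. Apply (a).
\end{IEEEproof}

Put $r=d(T/N)^{1/\alpha}$, so that $y=\pi\lambda r^2$ and $\bar a_i\triangleq a_i/N=(r/\|x_i\|)^\alpha$. To prove uniformity, it suffices to treat sequences with $r\to0$ along which $N$ is constant or tends to infinity. We have $\log y^{-1/\delta}\sim\alpha\log(1/r)$, so $b_{N_y}\ge c(\log(1/r))^{-k\delta}$. Terms that are $o(y(\log(1/r))^{-k\delta})$ are therefore negligible.

{\em Lower bound.} This part uses only $x_1$ and $x_2$, and does not use \eqref{eq:geom}. Since $\Phi$ is simple, $p(0+)=0$. Since a stationary process is almost surely empty or infinite, $p(\rho)\to1$ as $\rho\to\infty$. Let $2s\le s'<\rho_0\le\infty$. A point of the disk $B(o,s)$ whose nearest-neighbor distance lies in $(s',\rho_0]$ is the only point in that disk. Such a point thus exists with probability
\begin{equation}\label{eq:disk}
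\pi\lambda s^2\big(p(\rho_0)-p(s')\big).
\end{equation}

Let $N$ be constant. Outage occurs if $\|x_1\|\le rZ(0)^{-1/\alpha}$. By \eqref{eq:disk} with $s'=2s$ and $\rho_0=\infty$, and by Fatou's lemma, this has probability at least $(1-o(1))yb_N$.

Let $N\to\infty$. Fix $\kappa>0$ and $\rho_0<\infty$, and put
\[
A=(1+\kappa)c_0\log^kN_y,\qquad s=rA^{-1/\alpha},\qquad s'=\sqrt r,\qquad\eta=(s/2\rho_0)^\alpha .
\]
On the event in \eqref{eq:disk}, $\bar a_1\ge A$ and $\bar a_2\ge A\eta$, so $S\le Z'(\eta)/A$. Here $\log M\sim\log N_y$, so $\P(Z'(\eta)\le A)\to1$ by Lemma~\ref{lem:Z}(a). As $Z'$ is independent of $\Phi$, the outage probability is at least $(p(\rho_0)-o(1))yA^{-\delta}$. Let $\rho_0\to\infty$ and $\kappa\to0$.

{\em Upper bound.} Fix $\kappa\in(0,1/2)$ and $q\in(\delta,1)$. Put $\rho=r^\kappa$, $\eta=r^\alpha\rho^{-\alpha-2}$ and $Z=Z(\eta)$. Define
\[
m_i=\frac1{\bar G}\sum_nD_nh_{n,i},\qquad J_n=\sum_{i\ge2}\bar a_ih_{n,i},\qquad J=\sum_n\frac{g_n}{NZ(h_{n,1}+\eta)}J_n .
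\]
The $m_i$ are identically distributed and independent of $\Phi$. Jensen's inequality gives $\E m_1^q\le\E\bar G^{-q}\le\E g^{-q}<\infty$. The weights in $J$ sum to one, and $I_n/N\le(h_{n,1}+\eta)(\bar a_1+J_n/\eta)$. Convexity of $1/x$ therefore gives the two bounds
\[
S\ge\frac1{\sum_i\bar a_im_i},\qquad S\ge\frac Z{\bar a_1+J/\eta}.
\]
In outage, the first forces $\sum_i\min\{1,\bar a_im_i\}\ge1$. The second forces $\bar a_1\ge(1-\kappa)Z$ or $J\ge\kappa\eta Z$. Hence
\begin{equation}\label{eq:split}
\P(S\le1)\le\P\big(\bar a_1\ge(1-\kappa)Z\big)+\E\sum_i\min\{1,\bar a_im_i\}\one\{J\ge\kappa\eta Z\}.
\end{equation}

The first term is at most the mean number of points with $\bar a_i\ge(1-\kappa)Z$, which is $(1-\kappa)^{-\delta}y\,\E Z^{-\delta}$. For constant $N$, $\E Z^{-\delta}\to b_N$ by dominated convergence. For $N\to\infty$ we have $\log M\ge(1-2\kappa-o(1))\log N_y$, so $\E Z^{-\delta}\le((1-2\kappa)^{-k\delta}+o(1))b_{N_y}$. Since $\kappa$ is arbitrary, it remains to show that the sum in \eqref{eq:split} is negligible.

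Call a point isolated if no other point lies within distance $\rho$ of it. We bound three classes of points, using Campbell's formula and
\[
\lambda\int_{\mathbb R^2}\min\{1,m(r/\|x\|)^\alpha\}\,\mathrm dx=\frac{y\,m^\delta}{1-\delta}.
\]

1) Points with $\|x\|\ge\rho/2$ contribute at most $Cy(r/\rho)^{\alpha q-2}$, because $\min\{1,v\}\le v^q$. This is negligible.

2) Points that are not isolated contribute at most $Cy\,p(\rho)$. This is negligible by \eqref{eq:geom}.

3) An isolated point $x$ with $\|x\|<\rho/2$ must be $x_1$. Every other point $x'$ then satisfies $\|x'\|\ge\|x'-x\|/2>\rho/2$ and $\|x'\|\le2\|x'-x\|$. With $V(x)=\sum_{x'\ne x}\|x'-x\|^{-\alpha}$, it follows that
\[
\sum_{i\ge2}\bar a_i\le(2r)^\alpha V(x),\qquad V(x)\le2^\alpha\sum_{\|x'\|>\rho/2}\|x'\|^{-\alpha}.
\]
The random measure with mass $V(x)$ at each isolated point is stationary. Let $\mu$ be its density. Taking expectations in the second inequality gives $\mu\pi\rho^2/4\le C\lambda\rho^{2-\alpha}$, so $\mu\le C\lambda\rho^{-\alpha}$. Next,
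\[
\one\{J\ge\kappa\eta Z\}\le\one\{Z\le\rho\}+\frac J{\kappa\eta\rho},
\]
and $J$ has mean $\sum_{i\ge2}\bar a_i$ given $\Phi$, $(g_n)$ and $(h_{n,1})$. This class thus contributes at most
\[
Cy\,\E\big[m_1^\delta\one\{Z\le\rho\}\big]+Cy\,\frac{r^\alpha\rho^{-\alpha}}{\kappa\eta\rho}\le Cy\big(\rho^{1-\delta/q}+\rho/\kappa\big),
\]
by H\"older's inequality and Lemma~\ref{lem:Z}(b). This is negligible too, and \eqref{eq:low} follows.

{\em Sharpness.} Give each point of a PPP of density $\lambda/2$ a companion at an independent isotropic displacement. Let the length of the displacement be at most $s$ with probability $(\log(1/s))^{-\delta}$, for $s\le1/e$. Then $p(\rho)=O((\log(1/\rho))^{-\delta})$. Take Rayleigh fading and $N=\lceil y^{-1/\delta}\rceil$.

Counting parents in $B(o,r/4)$ with displacement at most $r/4$, we see that $B(o,r/2)$ contains two points with probability at least $cy(\log(1/r))^{-\delta}\ge cyb_{N_y}$. On this event $S\le2^{-\alpha}Z'(1)$, and $Z'(1)\to\E[1/\gamma_2]=1$, so outage has conditional probability tending to one. The event is disjoint from the one used in the lower bound, where $s'=\sqrt r$. Hence $\liminf\P(S\le1)/(yb_{N_y})>1$.\qed

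\section{Proof of Theorem~\ref{thm:main}}\label{ap:main}
\subsection{Parts (i) and (ii)}
Since $F_N$ depends on $\lambda$, $d$ and $T$ only through $y$, part (i) is Theorem~\ref{thm:general} with $p(\rho)=1-e^{-\pi\lambda\rho^2}$.

Given $\Phi$, the summands of $W_N$ are i.i.d. with tail $\prod_i(1+st_i^{-1/\delta})^{-1}$ and mean $W_\infty\le t_2^{1/\delta}$. Hence $W_N\to W_\infty$ almost surely. Given $(t_i)_{i\ge2}$, the point $t_1$ is uniform on $(0,t_2)$. As a function of $t_1$, $W_\infty$ is continuous and strictly increasing, and it vanishes as $t_1\to0$. Also $W_\infty\ge1/\sum_it_i^{-1/\delta}$, which is unbounded by \eqref{eq:kanter}. So $F_\infty$ is continuous and strictly increasing. Convergence to a continuous distribution function is uniform, which proves (ii).

\subsection{Preliminaries for Part (iii)}
\begin{lemma}\label{lem:R}
$R$ is positive, nonincreasing and continuous on $(0,\infty)$. It satisfies $R(0+)=\Gamma(1+\delta)$, and $R(\beta)\sim(1-\delta)(\delta/\beta)^{\delta/(1-\delta)}$ as $\beta\to\infty$.
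\end{lemma}
\begin{IEEEproof}
Monotonicity is clear. Concavity of $\varphi$ in $u$, and the choices $u=1$ and $u=0$, give
\[
\sup_z\big\{\min\{z^\delta,\Gamma(1+\delta)\}+\beta\log(1-z)\big\}\le R(\beta)\le\min\Big\{\Gamma(1+\delta),\ \sup_{z\ge0}(z^\delta-\beta z)\Big\}.
\]
Positivity and the limit at zero follow. The choice $z=(\delta/\beta)^{1/(1-\delta)}$ gives the behavior at infinity. For $s\in(0,1)$, the point $z'=1-(1-z)^s$ satisfies $z'\ge sz$. Since $\varphi\le1$, we get $\varphi(u,z')\ge s^\delta\varphi(u,z)\ge\varphi(u,z)-(1-s^\delta)$. Hence $R(\beta/s)\ge R(\beta)-(1-s^\delta)$, which gives continuity.
\end{IEEEproof}

The lemma proves the second relation in \eqref{eq:high}. For the first, let $y\to\infty$ along a sequence on which $\beta=N/\theta$ converges to some $\beta_0\in[0,\infty]$. Note that $\theta\to\infty$.

Given $\Phi$, the $X_n$ are i.i.d. with tail $e^{-H(t)}$, where $H(t)=\sum_i\log(1+ta_i)$. The function $H$ is increasing, concave and subadditive. Since $H(t)\le t\sigma$, each $X_n$ stochastically dominates $g_n/\sigma$ given $\Phi$.

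For $\tau>0$ put $X_n'=X_n\one\{X_n\le\tau\}$. By concavity of $H$, $X_n'$ is stochastically dominated by an exponential variable of rate $H(\tau)/\tau$. For any index set $\mathcal J$, any $w\ge0$ and any $z\in[0,1)$, Chernoff's bound gives
\begin{equation}\label{eq:chernoff}
\P\Big(\sum_{n\in\mathcal J}X_n'\ge w\,\Big|\,\Phi\Big)\le(1-z)^{-N}e^{-zwH(\tau)/\tau}.
\end{equation}
Applying \eqref{eq:pgfl} to the marks $uh+\tau\gamma_{v/\tau}$, with $u,v\ge0$, gives
\begin{equation}\label{eq:mark}
-\frac1\theta\log\E\,e^{-H(u)-vH(\tau)/\tau}=\E(uh+\tau\gamma_{v/\tau})^\delta\ge\E(uh+v)^\delta-(\tau v)^{\delta/2}.
\end{equation}
The inequality holds because $|a^\delta-b^\delta|\le|a-b|^\delta$ and $\tau\gamma_{v/\tau}$ has mean $v$ and variance $\tau v$.

\subsection{The Case $\beta_0<\infty$}
{\em Upper bound on $\P(S>1)$.} Fix an integer $m\ge1$ and put $\tau=1/m$. We claim that if $S>1$, there are a set $\mathcal B$ of at most $m$ indices and multiples $u_n\in[0,1]$ of $\tau^2$ such that
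\begin{equation}\label{eq:cover}
X_n\ge u_n\ \ (n\in\mathcal B),\qquad\sum_{n\notin\mathcal B}X_n'\ge(1-u-\tau)^+,\qquad u\triangleq\min\Big\{1,\sum_{n\in\mathcal B}u_n\Big\}.
\end{equation}
If at least $m$ of the $X_n$ exceed $\tau$, take $m$ of them with $u_n=\tau$. Otherwise take all that exceed $\tau$, and round $\min\{X_n,1\}$ down. Then either $u=1$, or the total rounding loss is at most $m\tau^2=\tau$. This proves the claim.

There are at most $(1+N(m^2+1))^m=e^{o(\theta)}$ choices of $\mathcal B$ and $(u_n)$. Fix one. By subadditivity, the first condition in \eqref{eq:cover} has conditional probability at most $e^{-H(u)}$, and it is conditionally independent of the second. By \eqref{eq:chernoff} and \eqref{eq:mark} with $v=z(1-u-\tau)^+$, the probability of \eqref{eq:cover} is at most
\[
\exp\big(-\theta[\varphi(u,z)+\beta\log(1-z)-2\tau^{\delta/2}]\big).
\]
Optimize over $z$ for each choice, sum, and let $m\to\infty$ after the limit along the sequence. This gives $-\log\P(S>1)\ge\theta(R(\beta)-o(1))$.

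{\em Lower bound on $\P(S>1)$.} If $\beta_0=0$, it suffices that $\P(X_1>1)=e^{-\theta\Gamma(1+\delta)}$. Let $\beta_0>0$ and fix $u\in[0,1]$. Given $\Phi$, let $\Pi$ be Poisson with mean $(1-u)\sigma$. Requiring $X_1>u$ and $\sum_{n\ge2}X_n>1-u$ gives
\[
\P(S>1)\ge\E\big[e^{-H(u)}\one\{\Pi\le N-2\}\big].
\]
By \eqref{eq:pgfl}, $\E[e^{-H(u)}(1-z)^\Pi]=e^{-\theta\varphi(u,z)}$. Tilt the probability measure by the density $e^{-H(u)+\theta\varphi(u,0)}$. The tilted laws of $\Pi$ form a convolution semigroup in $\theta$. Thus $\Pi$ is stochastically at most a sum of $\lceil\theta\rceil$ i.i.d. nonnegative variables $\zeta_l$ with $\E(1-z)^{\zeta_1}=e^{\varphi(u,0)-\varphi(u,z)}$.

Cram\'er's theorem \cite[Sec.~2.2.1]{dz} states that, for $\beta'>0$,
\[
\lim_{n\to\infty}\frac1n\log\P\Big(\sum_{l\le n}\zeta_l\le n\beta'\Big)=\inf_{s\ge0}\{s\beta'+\log\E e^{-s\zeta_1}\}.
\]
Take $\beta'<\beta_0$, so that eventually $\lceil\theta\rceil\beta'\le N-2$, and write $e^{-s}=1-z$. We obtain
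\[
\limsup\,-\frac1\theta\log\P(S>1)\le\sup_z\{\varphi(u,z)+\beta'\log(1-z)\}.
\]
Take the infimum over $u$ and let $\beta'\uparrow\beta_0$. Lemma~\ref{lem:R} completes this case.

\subsection{The Case $\beta_0=\infty$}
Put $z=(\delta/\beta)^{1/(1-\delta)}$, which tends to zero, and
\begin{equation}\label{eq:Q}
Q=\theta z^\delta=\delta^{\frac\delta{1-\delta}}\big(\Gamma(1-\delta)y\big)^{\frac1{1-\delta}}.
\end{equation}
Then $Q\to\infty$, $Q=o(\theta)$, $Nz=\delta Q$ and $\theta R(\beta)\sim(1-\delta)Q$.

{\em Lower bound on $\P(S>1)$.} By \eqref{eq:kanter}, $\P(\sigma\le N)=\E\exp(-\Lambda(U)(\theta N^{-\delta})^{1/(1-\delta)})$. Also $\Lambda(0+)=(1-\delta)\delta^{\delta/(1-\delta)}$ and $\P(G>N)\ge c$. Restricting $U$ to a small interval near zero gives
\begin{equation}\label{eq:ball}
\P(S>1)\ge\P(G>\sigma)\ge c\,\P(\sigma\le N)\ge e^{-(1-\delta+o(1))Q}.
\end{equation}

{\em Upper bound on $\P(S>1)$.} Here $N$ may be too large for the previous union bound. Fix $\kappa\in(0,1)$ and put $\tau=\kappa z$. By \eqref{eq:chernoff} and \eqref{eq:mark} with $u=0$,
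\begin{equation}\label{eq:small}
\P\Big(\sum_nX_n'\ge1-\kappa\Big)\le\exp\big(-Q[(1-\kappa)^\delta-\kappa^{\delta/2}-\delta-o(1)]\big).
\end{equation}
It suffices to show that eventually $\P(\sum_n(X_n-X_n')>\kappa)\le3e^{-Q}$, and then to let $\kappa\to0$.

Choose a constant $m$ with $\E\gamma_m^\delta\ge1+\kappa^{-\delta}$. By \eqref{eq:pgfl},
\[
\P\big(H(t)<\theta t^\delta/m\big)\le e^{\theta t^\delta}\,\E e^{-mH(t)}\le e^{-\theta(t/\kappa)^\delta}.
\]
Apply this at $t=2^{l/\delta}\tau$ for $l=0,1,\ldots$, and use that $H$ is increasing. Outside an event of probability $\sum_le^{-2^lQ}\le2e^{-Q}$, we get $H(t)\ge\theta t^\delta/(2m)$ for all $t\ge\tau$.

The variables $\xi_n=H(X_n)$ are i.i.d. unit exponentials. Outside that event, $X_n-X_n'\le(2m\xi_n/\theta)^{1/\delta}$. So it remains to bound $\P(\sum_n\xi_n^{1/\delta}>w^{1/\delta})$ for $w=\kappa^\delta\theta/(2m)$. Put $s=w^{1-1/\delta}/2$. For $\xi\le w$ we have $s\xi^{1/\delta}\le\xi/2$, and hence
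\[
\E\exp\big(s\xi^{1/\delta}\one\{\xi\le w\}\big)\le1+s\,\E[\xi^{1/\delta}e^{\xi/2}]\le e^{Cs}.
\]
The probability in question is thus at most $Ne^{-w}+\exp(-w/2+CNw^{1-1/\delta})$. Since $w^{1/\delta}/N=cy^{1/\delta}\to\infty$, this is eventually at most $e^{-w/3}$. That is at most $e^{-Q}$ because $Q=o(\theta)$.\qed

\section{Proof of Theorem~\ref{thm:exact}}\label{ap:exact}
Keep only the $K$ nearest interferers, and note that $v_i=1/a_i$. Given their positions, each branch has tail
\[
\prod_{i\le K}\frac{v_i}{v_i+s}=\sum_{i\le K}\frac{v_i}{v_i+s}\prod_{l\ne i}\frac{v_l}{v_l-v_i}.
\]
Since $v_i/(v_i+s)$ is the tail of $v_ig/h$, the $N$th power in \eqref{eq:FK} is the Fourier transform of the conditional law of the sum. The inner integral, with the factor $2/\pi$, is L\'evy's inversion formula on $[-1,1]$. The joint density of $t_1,\ldots,t_K$ is $e^{-t_K}$. Hence $F_N^{(K)}$ is the outage probability with $K$ interferers. It increases with $K$ and is at most $F_N$.

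Fix $\kappa>0$. By the two-interferer statement of Theorem~\ref{thm:general}, there is $y_0>0$ such that $F_N^{(2)}(y)\ge(1-\kappa)F_N(y)$ for all $y\le y_0$ and all $N$, and such that $\inf_NF_N(y_0)>0$. It therefore suffices to show that $F_N-F_N^{(K)}\to0$ uniformly in $N$ and $y$.

Let $W_N^{(K)}\ge W_N$ be the truncated version of $W_N$. By linearity, $e_K=\E[W_N^{(K)}-W_N]$ does not depend on $N$. It tends to zero by dominated convergence, since $\E W_1^{(2)}\le\E t_2^{1/\delta}<\infty$. Markov's inequality gives
\[
F_N(y)-F_N^{(K)}(y)\le\sqrt{e_K}+\P\big(y^{1/\delta}-\sqrt{e_K}<W_N\le y^{1/\delta}\big).
\]
The distribution functions of the $W_N$ are uniformly continuous, and they converge uniformly by Theorem~\ref{thm:main}(ii). They are therefore uniformly equicontinuous, and the right side tends to zero uniformly.\qed

\section{Proof of Theorem~\ref{thm:fc}}\label{ap:fc}
(i) By \eqref{eq:low}, small $F_N(y)$ forces small $y$, uniformly in $N$. It thus suffices to treat sequences with $y\to0$ along which $N\ge2$ is constant or tends to infinity. Counting interferers with $a_ih_{1,i}\ge G$ gives
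\[
F_N^{\FC}(y)\ge\E\big[1-e^{-\Gamma(1+\delta)y\bar G^{-\delta}}\big].
\]
For constant $N$, Fatou's lemma and strict convexity of $x^{-\delta}$ give
\[
\liminf\frac{F_N^{\FC}(y)}y\ge\E\Big[\bar G^{-\delta}\sum_nD_nh_{n,1}^\delta\Big]>\E\Big[\bar G^{-\delta}\Big(\sum_n\frac{D_n}{h_{n,1}}\Big)^{-\delta}\Big]=b_N=\lim\frac{F_N(y)}y .
\]
For $N\to\infty$, the lower limit is at least $\Gamma(1+\delta)$, whereas $F_N(y)/y\to0$.

(ii) Take $\theta=1$. As $N\to\infty$, $S/N\to W\triangleq\E[1/I_1\mid\Phi]$ and $\bar G/I_1\to1/I_1$ almost surely. Both limits have continuous laws. Changing $T$ rescales both variables by the same factor, so it suffices to find $\delta$ and $w$ with
\begin{equation}\label{eq:goal}
\P(1/I_1\le w)<\epsilon<\P(W\le w).
\end{equation}

Let $\delta\to1$ and put $f(w)=(1-\delta)w^{\delta/(1-\delta)}$. Pointwise, $\Lambda(u)/(1-\delta)\to\Lambda_*(u)\triangleq ue^{-u\cot u}/\sin u$. By \eqref{eq:kanter}, $f(1/\sigma)$ converges in law to $\Xi=\xi/\Lambda_*(U)$. The distribution function of $\Xi$ is continuous and strictly increasing on $(0,\infty)$. By \eqref{eq:pgfl}, $I_1$ has the law of $\Gamma(1+\delta)^{1/\delta}\sigma$. So $f(1/I_1)$ converges in law to $e^{\Gamma'(2)}\Xi$, where $\Gamma'(2)>0$.

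We show that $f(W)$ converges in law to $\Xi$. Put $p_i=a_i/\sigma$ and $Y=\sum_ip_ih_{1,i}$. We have $a_i=(\Gamma(1-\delta)t_i)^{-1/\delta}$, and $\sigma\to1$ in probability by \eqref{eq:pgfl}. Hence $\sum_ip_i^2=O((1-\delta)^2)$ in probability. In particular, $\max_ip_i\le1/3$ with probability tending to one. On this event, concavity of the logarithm gives
\[
\E[Y^{-2}\mid\Phi]=\int_0^\infty s\prod_i(1+sp_i)^{-1}\mathrm ds\le\int_0^\infty s(1+s/3)^{-3}\,\mathrm ds=\frac92 .
\]
Also $\E[Y\mid\Phi]=1$ and $\E[(Y-1)^4\mid\Phi]=3(\sum_ip_i^2)^2+6\sum_ip_i^4\le9(\sum_ip_i^2)^2$. By the Cauchy--Schwarz inequality,
\[
0\le\sigma W-1=\E\big[(Y-1)^2/Y\mid\Phi\big]\le7\sum_ip_i^2 .
\]
Thus $(\sigma W)^{\delta/(1-\delta)}\to1$ in probability, as required. Finally, choose $x$ with $\P(e^{\Gamma'(2)}\Xi\le x)<\epsilon<\P(\Xi\le x)$. Then $w=f^{-1}(x)$ satisfies \eqref{eq:goal} for all $\delta$ close to one.

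(iii) Proposition~\ref{prop:bounds} shows that $B=1/\Gamma(1+\delta)$ is admissible. Suppose that $\kappa=B\,\Gamma(1+\delta)<1$, and let $y\to\infty$ with $N/\theta\to\infty$. By Theorem~\ref{thm:main}(iii), $1-F_N(y)=e^{-(1-\delta+o(1))Q}$, with $Q$ as in \eqref{eq:Q}. By \eqref{eq:pgfl}, $I_1$ at $By$ has the law of $\sigma$ at $\kappa y$. The bound on $\P(G>\sigma)$ in \eqref{eq:ball} therefore gives
\[
1-F_N^{\FC}(By)\ge\exp\big(-(1-\delta+o(1))\kappa^{1/(1-\delta)}Q\big).
\]
This eventually exceeds $1-F_N(y)$, so $B$ is not admissible.\qed

\end{document}
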